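# The closure of a trading cone: a sharp finite construction and an exact closedness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the cone of claims attainable from zero endowment in a market with $d$ assets, $T$ periods and proportional transaction costs. Jacka, Berkaoui and Warren showed that if the closure $\bar A$ is arbitrage-free, it is the attainable cone of an adjusted market, which they defined in terms of $\bar A$ itself. We construct that market from the original data. In one *round*, every trade used by a null strategy is made reversible. We prove that
$$N=(d-1)\sum_{s=0}^{T-1}(d-2)^s$$
rounds suffice, and that a consistent price system exists if and only if there is no arbitrage after $N-1$ rounds. Both numbers are optimal for polyhedral solvency cones. For $d=2$ the second statement is Grigoriev's theorem. We also find the optimal number of rounds when no arbitrage assumption is made. Finally, $A$ is closed if and only if the Kühn–Molitor condition fails, at each date, only on finitely many conditional atoms.

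## 1. Setting and results

### 1.1 Markets

Fix $T\ge1$ and a filtered probability space $(\Omega,(\mathcal F_t)_{t=0}^T,\mathbb P)$. Relations between random variables or events are understood almost surely. Write $L_t=L^0(\mathbb R^d,\mathcal F_t)$ and $\Lambda_t=L^0([0,\infty),\mathcal F_t)$. Closures are taken in probability.

A *market* consists, for each $t$, of finitely many *generators* $g_t^i\in L_t$. Put
$$G_t=\Big\{\sum_i\lambda^i_t g_t^i:\lambda_t^i\in\Lambda_t\Big\},\qquad A_t=G_t+\dots+G_T,\qquad A_{T+1}=\{0\},\qquad A=A_0 .$$
A *strategy* is a choice of the coefficients $\lambda_t^i$. It *uses* $g_t^i$ on $\{\lambda_t^i>0\}$. Its *positions* are $\theta_t=\sum_{u\le t}\sum_i\lambda_u^ig_u^i$, with $\theta_{-1}=0$. It is *null* if $\theta_T=0$. A set of claims is *arbitrage-free* if it contains no nonzero claim with values in $\mathbb R_+^d$.

The market has *free disposal* if the *disposals* $-e_1,\dots,-e_d$ are generators at every date. This is Kabanov's model with polyhedral solvency cones [7]. In such a market, $A$ is arbitrage-free exactly when no null strategy uses a disposal. A *consistent price system* (CPS) is a $(0,\infty)^d$-valued martingale $Z$ with $Z_t\cdot g_t^i\le0$ for all $t,i$.

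A *bid-ask process* is an adapted matrix process with $\pi_t^{ij}>0$, $\pi_t^{ii}=1$ and $\pi_t^{ik}\le\pi_t^{ij}\pi_t^{jk}$. Its generators are the disposals and the vectors $e_j-\pi_t^{ij}e_i$. This is the setting of [4, 8, 11].

### 1.2 Previous results

For bid-ask processes the following is known.

* **Closure.** Jacka, Berkaoui and Warren [4, Theorem 1.2] make an exchange $g$ frictionless on the largest event $B\in\mathcal F_t$ with $-g1_B\in\bar A$. The resulting cone $\tilde A$ lies between $A$ and $\bar A$, and it either contains an arbitrage or equals $\bar A$. The definition presupposes knowledge of $\bar A$. They show that the null strategies of the original market do not suffice to find the adjustment [4, Example 3.3]. Kühn and Molitor exhibit a "cascade" of approximate hedges [8, Example 4.3].

* **Consistent prices.** A CPS exists if and only if $\bar A$ is arbitrage-free; see [4, Section 4]. For $d=2$, Grigoriev [3] proved that it suffices for $A$ to be arbitrage-free. This fails for $d\ge3$; see [8, Introduction]. For general $d$, Kühn and Molitor proved that a CPS exists if and only if *some* bid-ask process at least as favourable as $\pi$ satisfies condition $(\mathrm{NA}^{ps})$ below. Rokhlin's constructive criterion [10] concerns strictly consistent price systems.

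* **Closedness.** $A$ is closed under robust no-arbitrage [5, 11]. It is also closed under the weaker *prospective strict no-arbitrage* condition of [8]:
$$(G_0+\dots+G_t)\cap(-A_t)\subset A_t\quad\text{for all }t.\tag{$\mathrm{NA}^{ps}$}$$
This condition is not necessary, since $A$ is always closed when $\Omega$ is finite. The equivalence in [4, Theorem 1.1] reduces closedness of $A$ to closedness of other cones defined from $A$.

### 1.3 New results

Define markets of *stage* $k=0,1,2,\dots$ as follows. The stage-$k$ generators are $g_t^i$ and $-g_t^i1_{B_t^{i,k}}$. We say that $g_t^i$ is *reversed* on $B_t^{i,k}$. The corresponding cones are $G_t^k$, $A_t^k$ and $A^k$. The events are
$$B_t^{i,0}=\emptyset,\qquad B_t^{i,k+1}=\operatorname{ess\,sup}\{B\in\mathcal F_t:\ -g_t^i1_B\in A^k\}.\tag{1}$$
No closure occurs in (1). By Lemma 7 below, passing to the next stage reverses exactly the trades used by null strategies. This is a stochastic analogue of facial reduction [1], and the number of rounds is an analogue of the singularity degree [12].

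With $0^0=1$, set
$$N(r,T)=r\sum_{s=0}^{T-1}(r-1)^s .$$
Thus $N(1,T)=1$, $N(2,T)=2T$ and $N(3,T)=3(2^T-1)$.

**Theorem 1 (closure).** In every market, the events (1) are constant from stage $N=N(d,T)$ on, and $\bar A=A^N$.

**Theorem 2 (fundamental theorem).** Assume free disposal and $d\ge2$, and let $N=N(d-1,T)$. The following are equivalent:

1. a CPS exists;
2. $A^{N-1}$ is arbitrage-free;
3. $\bar A$ is arbitrage-free.

In this case the events (1) are constant from stage $N$ on, and $\bar A=A^N$. For a bid-ask process, the cones $G_t^N$ are then the adjusted trading cones of [4].

The new parts are condition 2 and the final assertions. For $d=2$ we have $A^{N-1}=A$, so Theorem 2 extends Grigoriev's theorem to every dimension.

**Theorem 3 (optimality).** There are examples on countable probability spaces with the following properties.

* (a) For $d\ge2$ and $N=N(d,T)$: a market with $A^{N-1}\ne\bar A$.
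* (b) For $d\ge3$ and $N=N(d-1,T)$: a market with free disposal that has a CPS and satisfies $A^{N-1}\neq\bar A$; and a market with free disposal that has no CPS although $A^{N-2}$ is arbitrage-free.
* (c) For $d\ge4$, $T\ge2$ and $N=N(d-1,T-1)$: two bid-ask processes with the respective properties in (b).

For $d=2$, the one round in Theorem 2 is needed by [4, Example 2.3]. Within the narrower class of bid-ask processes we do not determine the exact worst case. For $d\ge4$, part (c) determines it up to a factor $d-1$, so it grows like $(d-2)^T$.

For the last theorem, let $1\le t\le T$ and put
$$\Theta_t=(G_0+\dots+G_{t-1})\cap(-A_t).$$
These are the positions that can be built before $t$ and liquidated from $t$ on. Let $R_t$ be the smallest event in $\mathcal F_t$ such that $\theta1_{R_t^c}\in A_t$ for all $\theta\in\Theta_t$. Since $G_t\subset A_t$, condition $(\mathrm{NA}^{ps})$ says exactly that every $R_t$ is null.

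For $s\le t$, call $C\in\mathcal F_t$ an *atom over $\mathcal F_s$* if every $\mathcal F_t$-measurable subset of $C$ has the form $C\cap H$ with $H\in\mathcal F_s$. Null sets are allowed. Call $F\in\mathcal F_t$ *finite over $\mathcal F_s$* if it is a disjoint union of such atoms $C_1,C_2,\dots$ and, almost surely, only finitely many of the $\mathbb P(C_n\mid\mathcal F_s)$ are positive. On a countable event tree with $s=t-1$, this says that $F$ contains only finitely many successors of each node.

**Theorem 4 (closedness).** In every market, $A$ is closed if and only if $R_t\in\mathcal F_t$ is finite over $\mathcal F_{t-1}$ for $t=1,\dots,T$.

This contains both the Kühn–Molitor closedness theorem and the case of finite $\Omega$. It also gives a converse to the former. Suppose that for each $t\ge1$ some $\mathcal F_t$-measurable variable has a continuous law and is independent of $\mathcal F_{t-1}$. Then all atoms over $\mathcal F_{t-1}$ are null, so **$A$ is closed if and only if $(\mathrm{NA}^{ps})$ holds**.

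## 2. Preliminaries

A *$t$-cone* is a convex cone $M\subset L_T$ that is stable under multiplication by $\Lambda_t$ and under *pasting*: if $X_n\in M$ and the events $F_n\in\mathcal F_t$ are disjoint, then $\sum_nX_n1_{F_n}\in M$. Finite sums and intersections of $t$-cones are $t$-cones, and $G_u$ is a $t$-cone for $u\ge t$.

If $M$ is a $t$-cone and $M'\subset L_T$, the events $F\in\mathcal F_t$ with $1_FM'\subset M$ are closed under countable unions. Hence there is a largest one. In particular, $R_t$ is well defined.

Let $M\subset L_t$ be a $t$-cone. Choose $p_1,\dots,p_d\in M$ successively so that each event $\{p_l\notin\operatorname{span}(p_1,\dots,p_{l-1})\}$ is essentially as large as possible. Pasting shows that this can be done. Every element of $M$ then takes values in the random subspace
$$S=\operatorname{span}M:=\operatorname{span}(p_1,\dots,p_d).$$
For $u\ge t$, let $L_u(S)$ denote the elements of $L_u$ with values in $S$. They are the combinations of the $p_l$ with $\mathcal F_u$-measurable coefficients. In particular, $L_t(S)=M-M$.

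We use two standard results.

* **Measurable subsequences** [6]. If $\eta_m$ are $\mathcal F_s$-measurable random vectors with $\liminf|\eta_m|<\infty$, there are $\mathcal F_s$-measurable indices $m_1<m_2<\cdots$ along which $\eta_m$ converges almost surely.
* **Kreps–Yan** [2, Section 5.2]. If a closed convex cone in $L^1(\mathbb R^d)$ contains $-L^1(\mathbb R^d_+)$ and is arbitrage-free, then some bounded $(0,\infty)^d$-valued $Z$ satisfies $\mathbb E[Z\cdot X]\le0$ for all $X$ in the cone. This is the scalar theorem applied on $\Omega\times\{1,\dots,d\}$.

## 3. Proof of Theorem 4

**Lemma 5.** An event $F\in\mathcal F_t$ is finite over $\mathcal F_s$ if and only if every $Y\in\Lambda_t$ is bounded above on $F$ by an element of $\Lambda_s$.

*Proof.* Suppose $F$ is finite, with atoms $C_n$. On $C_n$, the variable $Y$ agrees with some $Y_n\in\Lambda_s$. Then $\max_nY_n1_{\{\mathbb P(C_n\mid\mathcal F_s)>0\}}$ is a finite bound.

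For the converse, let $\phi(C)$ equal $\mathbb P(C\mid\mathcal F_s)$ where this is positive, and $+\infty$ elsewhere. Put
$$\varepsilon(F')=\operatorname{ess\,inf}\{\phi(C):C\in\mathcal F_t,\ C\subset F'\}.$$
Let $H=\{\varepsilon(F)=0\}$. By pasting along $\mathcal F_s$-partitions, there are $C_n\subset F\cap H$ with $0<\mathbb P(C_n\mid\mathcal F_s)\le2^{-n}$ on $H$. By Borel–Cantelli, $Y=\sum_nn1_{C_n}$ is finite. Any $\mathcal F_s$-measurable bound for $Y$ on $F$ is at least $n$ on $C_n$, hence on $H$, for every $n$. So $H$ is null.

Now put $F_1=F$. Recursively, by pasting, choose new events $C_n\subset F_n$ with $\phi(C_n)<2\varepsilon(F_n)$ on $\{\mathbb P(F_n\mid\mathcal F_s)>0\}$, and put $F_{n+1}=F_n\setminus C_n$.

If $C\subset C_n$ is in $\mathcal F_t$, then $\mathbb P(C\mid\mathcal F_s)$ and $\mathbb P(C_n\setminus C\mid\mathcal F_s)$ cannot both be positive. Hence $C=C_n\cap\{\mathbb P(C\mid\mathcal F_s)>0\}$, and $C_n$ is an atom. Also $\mathbb P(C_n\mid\mathcal F_s)\ge\varepsilon(F)$ wherever $\mathbb P(F_n\mid\mathcal F_s)>0$. Therefore $\mathbb P(F_n\mid\mathcal F_s)=0$ on $\{n>1/\varepsilon(F)\}$, and $F$ is finite. ∎

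The next lemma is a conditional version of [9, Theorem 20.3], proved by the elimination method of [6].

**Lemma 6.** Let $M$ be a closed $s$-cone. Let $Q=\{\sum_{j=1}^n\lambda^jY_j:\lambda^j\in\Lambda_s\}$, where $Y_j\in L_T$. If $Q\cap(-M)\subset M$, then $Q+M$ is closed.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Suppose
$$X_m=\sum_j\lambda_m^jY_j+W_m\to X\quad\text{a.s.},\qquad W_m\in M.$$
We may argue separately on the members of an $\mathcal F_s$-partition. We may also pass to $\mathcal F_s$-measurable subsequences.

On $\{\liminf|\lambda_m|<\infty\}$, pass to a subsequence along which $\lambda_m$ converges. Then $W_m$ converges too, and $X\in Q+M$.

On the complement, arrange that $|\lambda_m|\ge1$ and $\lambda_m/|\lambda_m|\to\mu$, where $\mu\ge0$ and $|\mu|=1$. Dividing by $|\lambda_m|$ shows that $Y=\sum_j\mu^jY_j$ lies in $-M$. By hypothesis, $Y\in M$.

Put $c_m=\min\{\lambda_m^j/\mu^j:\mu^j>0\}$. Replace $\lambda_m$ by $\lambda_m-c_m\mu\ge0$ and $W_m$ by $W_m+c_mY$. This leaves $X_m$ unchanged, and each $\lambda_m$ now has a zero coordinate. After a finite partition and a further subsequence, the same coordinate vanishes for all $m$. The induction hypothesis applies to the remaining $n-1$ vectors. ∎

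**Sufficiency.** We show by backward induction on $s$ that
$$R_t\text{ finite over }\mathcal F_{t-1}\text{ for all }s<t\le T\quad\Longrightarrow\quad A_s\text{ closed}.\tag{2}$$
We may thus assume that $A_t$ is closed for $s<t\le T+1$. Put $R_{T+1}=\emptyset$ and $\tau=\min\{t>s:\omega\notin R_t\}$. Then $A_s=Q+M$, where
$$Q=\sum_{t=s}^T1_{\{\tau>t\}}G_t,\qquad M=\sum_{t=s+1}^{T+1}1_{\{\tau=t\}}A_t .$$
The events $\{\tau=t\}$ are disjoint, so $M$ is a closed $s$-cone.

Let $X\in Q\cap(-M)$. Following a strategy for $X$ before $\tau$, and one for $-X$ from $\tau$ on, gives a null strategy. Its positions satisfy $\theta_{t-1}=X$ on $\{\tau=t\}$. For $t\le T$ we have $\theta_{t-1}\in\Theta_t$ and $\{\tau=t\}\subset R_t^c$, so $X1_{\{\tau=t\}}\in A_t$. On $\{\tau=T+1\}$ we have $X=0$. Hence $X\in M$.

The domination property in Lemma 5 can be iterated. Therefore $\{\tau>t\}=R_{s+1}\cap\dots\cap R_t\in\mathcal F_t$ is finite over $\mathcal F_s$, with atoms $C_{t,n}$, say. Partition $\Omega$ into countably many $\mathcal F_s$-events, each meeting only finitely many of the $C_{t,n}$. On each of these events, $Q$ is generated over $\Lambda_s$ by finitely many vectors $g_t^i1_{C_{t,n}}$. Lemma 6 and pasting give (2).

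**Necessity.** Suppose some $R_t$ is not finite over $\mathcal F_{t-1}$, and take the largest such $t$. By (2), $A_t$ is closed.

If $\theta\in\Theta_t$ and $c\in\Lambda_t$ is bounded by a constant $m$, then
$$c\theta=m\theta+(m-c)(-\theta)\in A.$$
By the definition of $R_t$ and exhaustion, there are $\theta^n\in\Theta_t$ and an $\mathcal F_t$-partition $(F_n)$ of $R_t$ with the following property: $v=\sum_n\theta^n1_{F_n}$ satisfies $v1_F\notin A_t$ for every non-null $F\in\mathcal F_t$ contained in $R_t$. Truncation gives $cv\in\bar A$ for every $c\in\Lambda_t$.

Let $\rho=\operatorname{ess\,inf}\{|v-y|:y\in A_t\cap L_t\}$. By pasting, there are $y_n\in A_t\cap L_t$ with $|v-y_n|\downarrow\rho$. Since $A_t$ is closed, $v1_{\{\rho=0\}}\in A_t$. So $\rho>0$ on $R_t$.

By Lemma 5, choose $Y\in\Lambda_t$ with $Y\ge1$ that has no $\Lambda_{t-1}$-bound on $R_t$. Put $c=Y/\rho$ on $R_t$ and $c=0$ elsewhere. If $cv\in A$, then $cv=x+y$ with $x\in L_{t-1}$ and $y\in A_t\cap L_t$. On $R_t$ this gives
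$$|x|=c\,|v-y/c|\ge c\rho=Y,$$
a contradiction. Hence $cv\in\bar A\setminus A$. ∎

## 4. The effect of one round

The idea that a null strategy removes the friction from its trades comes from [4, Remark 2.8]. Write $B^k$ for the family $(B_t^{i,k})_{t,i}$.

**Lemma 7.**

* (a) $B_t^{i,k+1}$ is the essential union of the events on which stage-$k$ null strategies use $g_t^i$.
* (b) The events $B_t^{i,k}$ increase with $k$, and $A\subset A^k\subset\bar A$.
* (c) Suppose $X\in A_t^k$, and $-X1_{\Omega_n}\in A^k$ for some $\mathcal F_t$-events $\Omega_n\uparrow\Omega$. Then $-X\in A_t^{k+1}$.
* (d) If $B^{k+1}=B^k$, then the events are constant from stage $k$ on, and $A^k=\bar A$.

*Proof.* Write $g=g_t^i$. If $\lambda,\mu\in\Lambda_t$, $-\lambda g\in A^k$ and $\mu\le n\lambda$ for a constant $n$, then
$$-\mu g=-n\lambda g+(n\lambda-\mu)g\in A^k.\tag{3}$$

(a) If $g$ has coefficient $\lambda$ in a null strategy, then $-\lambda g\in A^k$. Apply (3) with $\mu=1_{\{\lambda\ge1/n\}}$. Conversely, if $-g1_B\in A^k$, adding the trade $g1_B$ gives a null strategy that uses $g$ on $B$.

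(b) Monotonicity is immediate from (1). By (3), the family of events in (1) is closed under finite unions. It therefore contains a sequence $B_n\uparrow B_t^{i,k+1}$. For $c\in\Lambda_t$, the claims $-(c\wedge n)g1_{B_n}$ lie in $A^k$ and converge to $-cg1_{B_t^{i,k+1}}$. Thus $A^{k+1}\subset\overline{A^k}$.

(c) Take a strategy for $X$ that starts at $t$. Multiply it by $1_{\Omega_n}$ and add a strategy for $-X1_{\Omega_n}$. The result is null. Letting $n\to\infty$, (a) shows that every trade in the strategy for $X$ can be reversed at stage $k+1$.

(d) Constancy follows from (1). By (c), $A^k\cap(-A_t^k)\subset A_t^{k+1}=A_t^k$. So all the events $R_t$ of the stage-$k$ market are null, and $A^k$ is closed by Theorem 4. Now use (b). ∎

By (a), deleting a generator that is a nonnegative combination of the others changes none of the cones $G_t^k$.

We measure progress by random subspaces. Put $S_{-1}^k=\{0\}$, and $S_t^k=\{0\}$ for $k<0$. For $k\ge0$, define successively for $t=0,\dots,T$:
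$$E_t^k=A_{t+1}^k\cap L_t,\qquad D_t^k=A_t^k\cap L_t=G_t^k+E_t^k,$$
$$H_t^k=D_t^k+L_t(S_{t-1}^k),\qquad P_t^k=H_t^k\cap(-E_t^k),\qquad S_t^k=\operatorname{span}P_t^k .$$
The first four are $t$-cones. All five increase with $k$, and $S_T^k=\{0\}$. Since $P_t^k\subset H_t^k$ and $-P_t^k\subset E_t^k\subset H_t^k$, we have
$$J_t^k:=G_t^k+L_t(S_{t-1}^k)+L_t(S_t^k)\subset H_t^k.\tag{4}$$

**Lemma 8.**

* (a) For $X\in H_t^k$ there are $\mathcal F_t$-events $\Omega_n\uparrow\Omega$ with $X1_{\Omega_n}\in A^k$. In particular, $H_t^k$ is arbitrage-free if $A^k$ is.
* (b) $L_t(S_t^k)\subset E_t^{k+1}$ and $H_t^k\subset D_t^{k+1}$.
* (c) $G_t^{k+1}\subset J_t^k$.
* (d) If $S_t^{k+1}=S_t^k$ for all $t$, then $B^{k+2}=B^{k+1}$.

*Proof.* (a) For $t=0$ we have $H_0^k\subset A^k$. For $t\ge1$, write $X=Y+\sum_{l=1}^da_lp_l$ with $Y\in D_t^k$, $p_l\in P_{t-1}^k$ and $\mathcal F_t$-measurable $a_l$. By induction there are $\mathcal F_{t-1}$-events $\Omega_n^l\uparrow\Omega$ with $p_l1_{\Omega_n^l}\in A^k$. Put $\Omega_n=\bigcap_l(\Omega_n^l\cap\{a_l\le n\})$. Then $Y1_{\Omega_n}\in A^k$. Since $-p_l\in A_t^k$, also
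$$a_lp_l1_{\Omega_n}=np_l1_{\Omega_n^l}+\big(n1_{\Omega_n^l}-a_l1_{\Omega_n}\big)(-p_l)\in A^k .$$

(b) Let $u<T$ and $p\in P_u^k$. By (a), Lemma 7(c) applies to $X=-p\in A_{u+1}^k$. So $\pm p\in A_{u+1}^{k+1}$, and hence $L_{u+1}(S_u^k)\subset A_{u+1}^{k+1}$. Both inclusions follow.

(c) By induction on $t$, the positions of a stage-$k$ null strategy satisfy $\theta_t\in P_t^k$. If $B\in\mathcal F_t$ and $-g_t^i1_B\in A^k$, some null strategy has $\theta_t-\theta_{t-1}=g_t^i1_B+\eta$ with $\eta\in G_t^k$. Therefore
$$-g_t^i1_B=\eta+\theta_{t-1}-\theta_t\in J_t^k .$$
By pasting, the same holds for $B=B_t^{i,k+1}$.

(d) The hypothesis and (c) give $J_t^{k+1}=J_t^k$. So $-g_t^i1_{B_t^{i,k+2}}\in H_t^k$, by (c) and (4). Part (a) now gives $B_t^{i,k+2}\subset B_t^{i,k+1}$. ∎

For $k\ge1$ we have shown that $G_t^k\subset H_t^{k-1}\subset D_t^k$. Consequently
$$D_t^k=H_t^{k-1}+E_t^k,\qquad H_t^k=H_t^{k-1}+E_t^k+L_t(S_{t-1}^k).\tag{5}$$

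## 5. Counting the rounds

At a fixed $\omega$, each $S_t^k(\omega)$ can grow at most $d$ times. This alone does not bound the number of rounds, because growth on one branch can trigger growth on another. We show that every late change has a recent cause.

We treat two cases together.

* **Case I:** any market, with $r=d$. Every pair $(t,k)$ is called *good*.
* **Case II:** free disposal, with $r=d-1\ge1$. A pair $(t,k)$ is *good* if $A_t^k$ is arbitrage-free.

If $(t,k)$ is good, so is $(u,j)$ for $u\ge t$ and $j\le k$. Put $q=r-1$ and $\mathbf 1=(1,\dots,1)$. We use the following observation.

> $(*)$ If $M\subset L_t$ is an arbitrage-free $t$-cone containing $L_t(S)$, then $\dim S\le d-1$. On $\{\dim S=d-1\}$, every $X\in M$ has the form $v-c\mathbf 1$ with $v\in L_t(S)$ and $c\in\Lambda_t$.

Indeed, $\mathbf 1\notin S$ almost surely, which gives such a decomposition with real $c$. Restricting $X-v$ to the event where $c<0$ shows that this event is null.

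Let $\Delta S_t^k=\{S_t^k\ne S_t^{k-1}\}$. For $k\ge1$, let $\Delta E_t^k$ be the smallest $F\in\mathcal F_t$ with $1_{F^c}E_t^k\subset E_t^{k-1}$. Define $\Delta D_t^k$ in the same way, and put
$$U_t^k=\Delta E_t^k\cap\{\dim S_t^{k-1}\le q\}.$$

**Lemma 9.** Let $k\ge1$.

* (a) $\Delta S_t^k\subset\Delta S_{t-1}^k\cup\Delta E_t^k$.
* (b) If $(t,k)$ is good, then $\Delta D_t^k\subset\Delta S_{t-1}^{k-1}\cup U_t^k$.
* (c) For $t\ge1$, every $\mathcal F_{t-1}$-event containing $\Delta D_t^k$ contains $\Delta E_{t-1}^k$.

*Proof.* (a) Outside the right-hand side, $E_t^k=E_t^{k-1}$, and $H_t^k=H_t^{k-1}$ by (5). So $P_t^k=P_t^{k-1}$ there.

(b) Outside $\Delta E_t^k$, (5) gives $D_t^k=H_t^{k-1}$. The same equality holds on $\{\dim S_t^{k-1}\ge r\}$. In Case I this follows from (4). In Case II it follows from (4) and $(*)$ with $M=D_t^k$, because $-\mathbf 1\in H_t^{k-1}$. So $D_t^k=H_t^{k-1}$ outside $U_t^k$.

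Next, $L_t(S_{t-1}^{k-2})\subset D_t^{k-1}$. This is trivial for $k=1$ and follows from Lemma 8(b) otherwise. So $H_t^{k-1}=D_t^{k-1}$ outside $\Delta S_{t-1}^{k-1}$.

(c) This follows from $E_{t-1}^k=D_t^k\cap L_{t-1}$. ∎

For $0\le t<T$ define
$$w_t=\max(1,q^{T-1-t}),\qquad m_t=\sum_{s=1}^{T-1-t}q^s .$$
Then $qw_t=q^{T-t}$. For $t\ge1$ we have $w_{t-1}=\max(1,qw_t)$ and $m_{t-1}=m_t+qw_t$.

**Lemma 10.** Let $0\le t<T$, and suppose that $(t+1,k)$ is good.

* (a) If $k>m_t$, then $\displaystyle\Delta E_t^k\subset\bigcup_{k-w_t\le j<k}\Delta S_t^j$.
* (b) If $a\ge m_t$ is an integer and $k>a+qw_t$, then $\displaystyle U_t^k\subset\bigcup_{a<j<k}\Delta S_{t-1}^j$.

*Proof.* First we show that (a) at date $t$, for all stages up to $k$, implies (b). Discard the countably many exceptional null sets. Suppose that $\omega\in U_t^k$ lies outside the union in (b), and put $k_0=k$.

Assume that $l\le q$, that $k-lw_t\le k_l\le k$, and that $\omega\in\Delta E_t^{k_l}$. Then $k_l>a\ge m_t$. So (a) provides $k_{l+1}\in[k_l-w_t,k_l-1]$ with $\omega\in\Delta S_t^{k_{l+1}}$. If $l+1\le q$, then $a<k_{l+1}<k$. Lemma 9(a) then gives $\omega\in\Delta E_t^{k_{l+1}}$, and the construction continues.

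We obtain $q+1$ distinct stages $k_1>\dots>k_{q+1}$, all below $k$, at which $S_t(\omega)$ grows. This contradicts $\dim S_t^{k-1}(\omega)\le q$.

Now we prove (a) by backward induction on $t$. Since $E_T^k=\{0\}$, the event $U_T^k$ is null. Lemma 9(b) and (c) give $\Delta E_{T-1}^k\subset\Delta S_{T-1}^{k-1}$, which is (a) at date $T-1$.

Suppose the lemma holds at a date $t\ge1$. Let $(t,k)$ be good and $k>m_{t-1}$. Apply (b) with $a=k-qw_t-1\ge m_t$, together with Lemma 9(b):
$$\Delta D_t^k\subset\Delta S_{t-1}^{k-1}\cup U_t^k\subset\bigcup_{k-w_{t-1}\le j<k}\Delta S_{t-1}^j .$$
The last event is in $\mathcal F_{t-1}$, so Lemma 9(c) gives (a) at date $t-1$. ∎

Put $n_{-1}=m_0$ and $n_t=n_{t-1}+qw_t$ for $0\le t<T$. Then $n_{t-1}\ge m_t$, and
$$n_t\le n_{T-1}=\sum_{s=1}^{T-1}q^s+\sum_{s=1}^{T}q^s=N(r,T)-1.\tag{6}$$

**Lemma 11.** Let $0\le t<T$ and $k>n_t$.

* (a) If $(t+1,k)$ and $(0,k-1)$ are good, then $U_t^k$ is null.
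* (b) If $(0,k)$ is good, then $\Delta S_t^k$ is null.

*Proof.* We use forward induction on $t$. Statement (b) is trivially true at date $-1$.

For (a), apply Lemma 10(b) with $a=n_{t-1}$. Every event in the resulting union is null, by (b) at date $t-1$.

For (b), note that $\dim S_t^k\le r$. In Case II this follows from (4), Lemma 8(a) and $(*)$. So $\dim S_t^{k-1}\le q$ on $\Delta S_t^k$. Lemma 9(a) then gives $\Delta S_t^k\subset\Delta S_{t-1}^k\cup U_t^k$, and both events are null. ∎

## 6. Proofs of Theorems 1 and 2

Let $N=N(r,T)$. If $(0,N)$ is good, then Lemma 11(b) and (6) give $S_t^N=S_t^{N-1}$ for all $t$. By Lemmas 8(d) and 7(d),
$$(0,N)\text{ good}\quad\Longrightarrow\quad B^{N+1}=B^N\ \text{ and }\ A^N=\bar A.\tag{7}$$
In Case I this proves Theorem 1. For Theorem 2 we work in Case II.

**2 ⇒ 3.** Suppose some stage admits an arbitrage, and let $k$ be the first such stage. By assumption, $k\ge N\ge1$. By Lemma 8(a), every $H_t^{k-1}$ is arbitrage-free.

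Let $t$ be the largest date for which $A_t^k$ contains an arbitrage $X$. Write
$$X=\xi+Y,\qquad \xi\in G_t^k\subset H_t^{k-1},\quad Y\in A_{t+1}^k .$$
Since $H_T^{k-1}$ is arbitrage-free, $t<T$. Free disposal at date $T$ gives $-\xi=Y-X\in E_t^k$.

The pairs $(t+1,k)$ and $(0,k-1)$ are good, and $k>n_t$. So $U_t^k$ is null by Lemma 11(a). Hence the following two $\mathcal F_t$-events cover $\Omega$.

* On the complement of $\Delta E_t^k$, the restriction of $\xi$ belongs to $H_t^{k-1}\cap(-E_t^{k-1})=P_t^{k-1}$.
* On $\{\dim S_t^{k-1}\ge d-1\}$, observation $(*)$ with $M=H_t^{k-1}$ gives $\xi=v-c\mathbf 1$, where $v\in L_t(S_t^{k-1})$ and $c\ge0$.

On either event, Lemma 8(b) and free disposal show that the restriction of $\xi$ lies in $E_t^k$. So $\xi\in A_{t+1}^k$, and therefore $X\in A_{t+1}^k$. This contradicts the choice of $t$.

Thus every stage is arbitrage-free. By (7), the events are constant from stage $N$ on, and $\bar A=A^N$ is arbitrage-free.

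**3 ⇒ 1.** Apply Kreps–Yan to $\bar A\cap L^1$ to obtain $Z$, and put $Z_t=\mathbb E[Z\mid\mathcal F_t]$. Testing against $g_t^i1_{F\cap\{|g_t^i|\le n\}}$ for $F\in\mathcal F_t$ gives $Z_t\cdot g_t^i\le0$.

**1 ⇒ 2.** Let $Z$ be a CPS for stage $k$, and take a null strategy of that stage. We have
$$Z_t\cdot\theta_{t-1}\ge Z_t\cdot\theta_t,\qquad \mathbb E[Z_{t+1}\cdot\theta_t\mid\mathcal F_t]=Z_t\cdot\theta_t,$$
where the conditional expectation is taken on each event $\{|\theta_t|\le n\}$. Backward induction from $\theta_T=0$ shows that all these scalar products are nonnegative. Forward induction from $\theta_{-1}=0$ then shows that they all vanish.

So each generator is orthogonal to $Z_t$ wherever it is used. No disposal is therefore used, and $A^k$ is arbitrage-free. By Lemma 7(a), $Z$ is also a CPS for stage $k+1$. Induction on $k$ gives condition 2.

**Identification with [4].** Under these conditions no disposal is ever reversed, and
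$$B_t^{i,N}=B_t^{i,N+1}=\operatorname{ess\,sup}\{B\in\mathcal F_t:-g_t^i1_B\in\bar A\}.$$
For a bid-ask process these are the events used in [4]. Reversing $e_j-\pi_t^{ij}e_i$ amounts to replacing $\pi_t^{ji}$ by $1/\pi_t^{ij}$, which is their adjustment. ∎

## 7. Proof of Theorem 3

Fix $r\ge2$ and $T\ge1$, and let $N=N(r,T)$. We arrange a chain of $N$ variables on a tree so that each node carries only $r$ of them. Each round will unlock one variable.

### 7.1 The tree

Start with a line segment. Its two ends do not count as cut points. In each of $T$ steps, add cut points inside every current closed interval until it contains exactly $r$ cut points, and subdivide it at these points.

The number $c_t$ of cut points after $t$ steps satisfies $c_1=r$ and
$$c_{t+1}=c_t+2(r-1)+(c_t-1)(r-2)=(r-1)c_t+r .$$
Hence $c_T=N$. Number the cut points $1,\dots,N$ from left to right, and the two ends $0$ and $N+1$.

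The *nodes* at date $t$ are the intervals present after $t$ steps. At date $T$ they are the intervals $[j,j+1]$ for $0\le j\le N$; we call this interval node $j$. A node $x$ at a date $t<T$ has $r$ *marks*, namely the cut points it contains after step $t+1$.

Let $\Omega=\{0,\dots,N\}\times\{1,2,\dots\}$, with positive mass at each point $(j,n)$. At a date $t<T$, one observes the node containing $[j,j+1]$. At date $T$, one observes $(j,n)$.

Fix linearly independent vectors $f_1,\dots,f_r$. Going down the tree, choose for each node $x$ before date $T$ a bijection $j\mapsto f(x,j)$ from its marks to $\{f_1,\dots,f_r\}$. Require it to agree with the parent's bijection at those marks that are endpoints of $x$. The generators at $x$ are $\pm f(x,j)$, for the marks $j$ interior to $x$.

Each cut point is an interior mark of exactly one node. The possible positions before date $T$ are therefore exactly
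$$\theta_x=\sum_{j\text{ a mark of }x}y_j\,f(x,j),\qquad y\in\mathbb R^N.\tag{8}$$

At node $j$ with parent $x$, write $a=f(x,j)$ and $b=f(x,j+1)$ when these are defined. The generators at $(j,n)$ are plus and minus each *spare* vector, together with the ranked generators in this table.

| Node | Spare vectors | Ranked generators |
|---|---|---|
| $j=0$ | all $f_l$ | none |
| $1\le j<N$ | $f_l\ne a,b$ | $-a$ (rank $j$) and $-b-na$ (rank $j+1$) |
| $j=N$ | $f_l\neq a$ | $-a$ (rank $N$) |

### 7.2 Part (a)

Take $d=r$. To liquidate the position (8), the net coefficients of $-a$ and of $-b-na$ must be, respectively,
$$\alpha_{j,n}=y_j-ny_{j+1},\quad\beta_{j,n}=y_{j+1}\quad(1\le j<N),\qquad\alpha_{N,n}=y_N.\tag{9}$$

**Claim.** For $0\le k\le N$, the ranked generators reversed at stage $k$ are exactly those of rank at most $k$.

The claim holds for $k=0$. Suppose it holds for some $k<N$, and take a stage-$k$ null strategy. For $k<j<N$, both $\alpha_{j,n}$ and $\beta_{j,n}$ are nonnegative for every $n$. This forces $y_{j+1}=0$. So
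$$y_l=0\quad\text{for }l\ge k+2,\tag{10}$$
and no generator of rank at least $k+2$ is used.

Conversely, let $y$ be the $(k+1)$-st unit vector. The only negative coefficients in (9), if any, belong to generators of rank $k$, which are already reversed. So $y$ defines a null strategy, and it uses every generator of rank $k+1$. Lemma 7(a) proves the claim.

It follows that $X=na1_{\{j=N\}}$ lies in $A^N\subset\bar A$. Suppose $X\in A^{N-1}$. On $\{j=N\}$, the position before the last trade is a constant $u$, and the last trading cone is a fixed closed cone $C$ with $a\notin C$. But $a-u/n\in C$ for all $n$, a contradiction. This proves (a).

### 7.3 Part (b)

Take $d=r+1$ and $f_l=e_l-e_d$, and add disposals everywhere. At node $N$, write $a=e_i-e_d$ and replace $-a$ by $-a+\epsilon e_d$, where $\epsilon\in\{0,1\}$.

We repeat the induction, adding the assertion that stage-$k$ null strategies use no disposal. We do this for $k\le N-1$ if $\epsilon=0$, and for $k\le N-2$ if $\epsilon=1$.

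On $\{j<N\}$, all generators other than disposals have coordinate sum zero. So no disposal is used on that event. Every node before date $T$ meets this event. Hence (8), the equations (9) for $j<N$, and (10) remain valid.

At node $N$, the vector $z=\mathbf 1+\epsilon e_i$ is orthogonal to all generators other than disposals. By (10), $z\cdot\theta_{T-1}=\epsilon y_N=0$ in the stated range of $k$. So no disposal is used there either, and the induction proceeds as before.

For $\epsilon=0$, the cone $A^{N-1}$ is arbitrage-free, so a CPS exists by Theorem 2. The same $X$ shows that $A^{N-1}\ne\bar A$. Here $a\notin C$ still holds, because $\mathbf 1\cdot a=0$ rules out the use of disposals.

For $\epsilon=1$, the cone $A^{N-2}$ is arbitrage-free. At stage $N-1$, taking $y$ to be the $N$-th unit vector produces the arbitrage $e_d1_{\{j=N\}}$. So there is no CPS. This proves (b).

### 7.4 Part (c)

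Let $d=r+1\ge4$. We reproduce the examples of §7.3 by bid-ask processes with horizon $T+1$. The last period adapts the device of [11, Example 3.1] and [4, Example 3.3].

Each node will have a price vector $z>0$ orthogonal to its listed generators. Before date $T$, keep the generators of §7.1, with $z=\mathbf 1$. At date $T$, reveal only $j$.

For $j\in\{0,N\}$, reveal $n$ at date $T+1$, and use the previous terminal generators at both dates $T$ and $T+1$. The prices are $\mathbf 1$ for $j=0$ and $\mathbf 1+\epsilon e_i$ for $j=N$.

For $1\le j<N$, list only plus and minus the spare vectors at date $T$, with $z=\mathbf 1$. Write $a=e_i-e_d$ and $b=e_l-e_d$. Choose $h\notin\{i,l,d\}$ and put $b'=e_l-e_h$, so that $b-b'$ is spare. Give the node two kinds of successors, all with positive probability.

1. For each $n\ge1$, there is a successor with $z_l=z_h=n$ and all other prices equal to $1$. Its generators are $-a$, of rank $j$, and $ne_d-e_l$ and $e_h-ne_i$, both of rank $j+1$.
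2. Partition $\{1,\dots,d\}$ into $\{i,d\}$, $\{l,h\}$ and singletons. For each block $I$, there is a successor at which all exchanges are frictionless at the prices $z^I=\mathbf 1+\sum_{u\in I}e_u$.

Every listed generator is a positive multiple of some $e_v-(z_v/z_u)e_u$. Regard it as an arc $u\to v$. At each node define
$$\pi^{uv}=\begin{cases}z_v/z_u&\text{if }u=v\text{ or a directed path leads from }u\text{ to }v,\\ 2z_v/z_u&\text{otherwise.}\end{cases}$$
Reachability is transitive, so this is a bid-ask matrix. Up to scaling, its generators are the listed ones, redundant nonnegative combinations of them, and *lossy* generators with $z\cdot g<0$. The disposals are lossy.

Consider a null strategy at a stage where no lossy generator has been reversed. At a node $1\le j<N$ we have $\mathbf 1\cdot\theta_T\le0$, with equality only if no lossy generator has been used so far. Liquidation at the successors of the second kind requires $z^I\cdot\theta_T\ge0$ for every block $I$. Since $\sum_Iz^I=(d-1)\mathbf 1$, all these inequalities are equalities.

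Every node before date $T$ has a descendant with $1\le j<N$, so (8) holds. The equalities also give $\theta_T\in\operatorname{span}(a,b')$. Spare trades do not change coordinates $i$ and $l$, so
$$\theta_T=y_ja+y_{j+1}b' .$$
Conversely, this position can be reached from (8) by spare trades.

The position has value zero at every successor, so no lossy generator is used at date $T+1$. It can always be liquidated at the successors of the second kind. At successor $n$ of the first kind, comparing coordinates shows that the three net coefficients must be
$$y_j-ny_{j+1},\qquad y_{j+1},\qquad y_{j+1}.$$
These are the equations (9). Nodes $0$ and $N$ are treated as in §7.3, with lossy generators in place of disposals.

The induction and both conclusions of §7.3 therefore carry over, with horizon $T+1$ and $N=N(d-1,T)$. Replacing $T$ by $T-1$ gives (c). ∎
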